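\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Failure of effective finite generation for adjoint rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the diffeomorphism type, the Chern classes and the Hodge structure of a smooth projective variety do not bound the number or the degrees of the generators of its canonical ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a negative answer to a question of Cascini and Zhang on the generators of adjoint rings.

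By \cite{BCHM10}, the canonical ring of a projective Kawamata log terminal pair is finitely generated. Cascini and Zhang \cite{CZ12} asked whether the number of generators of an adjoint ring $R(X;K_X+B_1,\dots,K_X+B_k)$ on a smooth projective variety can be bounded by the numerical and topological invariants of the pairs $(X,B_i)$. No bigness is assumed in their question. For a smooth threefold of general type, they proved that a Veronese subring, whose index depends only on the Picard number, is generated in degree $5$.

Later results point in the same direction. Cascini and Tasin \cite{CT18} bounded the volume of a smooth threefold by its Betti numbers. Han, Liu and Zhuang \cite{HLZ25} gave explicit bounds for the length of a threefold minimal model program and for the Cartier indices which occur in it. See \cite{BCT25} for related problems.

\medskip

We show that the bound does not exist, already when $k=1$ and the boundary is zero.

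\begin{theorem}\label{t_main}
Let $n\ge 3$ and $1\le \kappa\le n-1$ be integers.

Then there exist smooth projective varieties $X_r$ of dimension $n$ and Kodaira dimension $\kappa$, indexed by the odd integers $r\ge 3$, with the following properties.
\begin{enumerate}
\item There is a diffeomorphism $X_r\to X_3$ under which the two almost complex structures are homotopic, and which induces an isomorphism of integral Hodge structures on cohomology. In particular, it preserves all the Chern classes.
\item For each $m$, the plurigenus $P_m(X_r)$ is the same for all $r\ge m$.
\item The ring $R(X_r,K_{X_r})$ needs at least $r-1$ generators. For every positive integer $q$, the ring $R(X_r,qK_{X_r})$ needs at least $\sqrt{r/2-1}-2$ generators.
\item If $R(X_r,qK_{X_r})$ is generated in degree $m$, then $qm\ge r$.
\item If the base locus of $|mK_{X_r}|$ is equal to the stable base locus of $K_{X_r}$, then $r$ divides $m$.
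\end{enumerate}
\end{theorem}

By (3), no choice of Veronese subring repairs the bound, even if $q$ is allowed to depend on the variety. By (4) and (5), bigness cannot be removed from Theorem 1.1 or Corollary 1.2 of \cite{CZ12}, even if the Picard number is replaced by the underlying almost complex manifold.

Together with known results, this settles the question for canonical rings in dimension at most three. We say that a class of varieties has \emph{topologically bounded canonical rings} if, for each $X$ in the class, the number and the degrees of a minimal set of generators of $R(X,K_X)$ are bounded in terms of the diffeomorphism type and the Chern classes of $X$.

\begin{corollary}\label{c_main}
Let $0\le\kappa\le n\le 3$.

Then smooth projective varieties of dimension $n$ and Kodaira dimension $\kappa$ have topologically bounded canonical rings if and only if $(n,\kappa)$ is neither $(3,1)$ nor $(3,2)$.
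\end{corollary}

The examples are built from Dolgachev surfaces. The canonical ring of such a surface depends on the multiplicities of its multiple fibres, and so does the divisibility of its canonical class. One blow-up leaves the ring unchanged and removes this dependence from the pair formed by the intersection lattice and the canonical class. We then multiply by a curve to turn an $h$-cobordism into a diffeomorphism. This last step is not new. It was used by Ruan \cite{Ruan94}, LeBrun \cite{LeBrun99}, Kotschick \cite{Kotschick08} and, closest to our setting, by R\u asdeaconu \cite{Rasdeaconu06}, who constructed diffeomorphic threefolds with different Kodaira dimensions or different deformation types.

The argument is elementary, and it falls short of the deepest part of the problem. We do not decide whether, in every dimension, the Betti numbers of a smooth variety of general type bound the degrees of the generators of its canonical ring.

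\medskip

Section \ref{s_pr} collects the facts we need about graded rings, elliptic surfaces and $h$-cobordisms. In section \ref{s_top}, we construct the varieties $X_r$ and compare their topological invariants. In section \ref{s_fg}, we compute their canonical rings, give an example with non-zero boundary on rational surfaces, and prove the results stated above.

\section{Preliminary results}\label{s_pr}

\subsection{Notation}
All varieties are defined over $\mathbb C$. For a Cartier divisor $D$ on a smooth projective variety $X$, we write
$$R(X,D)=\bigoplus_{m\ge 0}H^0(X,\mathcal O_X(mD)).$$
The plurigenera of $X$ are $P_m(X)=h^0(X,\mathcal O_X(mK_X))$. Complex manifolds carry their complex orientation.

\subsection{Adjoint rings}

\begin{definition}
Let $R=\bigoplus_{m\ge0}R_m$ be a finitely generated graded algebra with $R_0=\mathbb C$. We denote by $\mu(R)$ the least number of generators of $R$. We say that $R$ is \emph{generated in degree $m$} if it is generated by $R_1,\dots,R_m$.
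\end{definition}

If $R_+$ is the irrelevant ideal, then $\mu(R)=\dim R_+/R_+^2$. Suppose that $R=\mathbb C[\Gamma]$ is the algebra of a graded monoid $\Gamma$. Then $R_+/R_+^2$ has a basis given by the \emph{indecomposable} elements of $\Gamma$, that is, the non-zero elements which are not the sum of two non-zero elements.

\begin{lemma}\label{l_product}
Let $T$ and $V$ be smooth projective varieties with $P_1(V)>0$. Let $X=T\times V$ and let $q$ be a positive integer.

Then there is a surjective homomorphism of graded algebras
$$R(X,qK_X)\longrightarrow R(T,qK_T).$$
\end{lemma}

\begin{proof}
Choose $\omega\in H^0(V,\mathcal O_V(K_V))$ and a point $v\in V$ with $\omega(v)\neq 0$. We restrict sections to $T\times\{v\}$, using $\omega(v)$ to trivialize the fibre of $K_V$ at $v$. This gives a homomorphism of graded algebras. A section $s$ of $mqK_T$ is the image of $s\boxtimes\omega^{\otimes mq}$.
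\end{proof}

The next statement is a standard consequence of birational boundedness.

\begin{lemma}\label{l_volume}
Let $X$ be a smooth projective variety of general type, of dimension $n$ and volume at most $v$.

Then $R(X,K_X)$ is generated by at most $N$ elements of degree at most $N$, where $N$ depends only on $n$ and $v$.
\end{lemma}

\begin{proof}
By \cite{HM06,Takayama06,Tsuji06}, these varieties are birationally bounded. After resolving and stratifying, we obtain finitely many smooth projective morphisms $f\colon\mathcal X\to U$, with $U$ a smooth affine variety, such that each $X$ is birational to a fibre of one of them. By \cite{BCHM10}, the algebra $\bigoplus_m f_*\mathcal O_{\mathcal X}(mK_{\mathcal X/U})$ is finitely generated over $\mathcal O_U$. By the invariance of plurigenera \cite{Siu98}, it surjects onto the canonical ring of each fibre. Since the canonical ring is a birational invariant, the lemma follows.
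\end{proof}

\subsection{Dolgachev surfaces}\label{ss_dolgachev}
Let $r\ge 3$ be an odd integer. There exists a simply connected smooth projective surface $S_r$ with $p_g(S_r)=0$ and a relatively minimal elliptic fibration $f\colon S_r\to\mathbb P^1$ having exactly two multiple fibres, of multiplicities $r$ and $2$ (see \cite{Dolgachev81,FM88}). We choose a coordinate $z$ on $\mathbb P^1$ so that the multiple fibres are
$$f^*(0)=rF_0\qquad\text{and}\qquad f^*(\infty)=2F_\infty,$$
where $F_0$ and $F_\infty$ are smooth elliptic curves.

Let $F$ be a general fibre. Since $\chi(\mathcal O_{S_r})=1$, Kodaira's canonical bundle formula \cite[V.12]{BHPV04} gives
\begin{equation}\label{e_canonical}
K_{S_r}\sim -F+(r-1)F_0+F_\infty\sim F_\infty-F_0.
\end{equation}
In particular, $2rK_{S_r}\sim (r-2)F$. Thus $K_{S_r}$ is semi-ample, $\kappa(S_r)=1$ and $K_{S_r}^2=0$. By Noether's formula, $c_2(S_r)=12$, and so $b_2(S_r)=10$.

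\subsection{Four- and six-manifolds}
An $h$-cobordism between two closed manifolds $M$ and $M'$ determines a homotopy equivalence $M\to M'$, by including $M$ in the cobordism and retracting onto $M'$. We need the following form of Wall's theorem.

\begin{theorem}\label{t_wall}
Let $M$ and $M'$ be closed, oriented, simply connected smooth four-manifolds. Let $\varphi\colon H^2(M',\mathbb Z)\to H^2(M,\mathbb Z)$ be an isometry of their intersection forms.

Then there is a smooth oriented $h$-cobordism between $M$ and $M'$ whose associated homotopy equivalence $h\colon M\to M'$ satisfies $h^*=\varphi$.
\end{theorem}

\begin{proof}
See \cite{Wall64}, and \cite{Kreck01} for the statement with a prescribed isometry.
\end{proof}

\begin{lemma}\label{l_scobordism}
With the notation of Theorem \ref{t_wall}, let $C$ be a compact Riemann surface.

Then $h\times\operatorname{id}\colon M\times C\to M'\times C$ is homotopic to a diffeomorphism.
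\end{lemma}

\begin{proof}
Let $W$ be the $h$-cobordism. The inclusion $M\to W$ is a simple homotopy equivalence, because the Whitehead group of the trivial group is zero. Hence $M\times C\to W\times C$ is a simple homotopy equivalence too. As $\dim (W\times C)=7$, the $s$-cobordism theorem shows that $W\times C$ is a product cobordism. The resulting diffeomorphism between its ends is homotopic to $h\times\operatorname{id}$.
\end{proof}

The next lemma is also classical (cf. \cite{Wall66}).

\begin{lemma}\label{l_almost}
Let $M$ be a closed oriented six-manifold such that $H^2(M,\mathbb Z)$ is torsion free. Let $J$ and $J'$ be almost complex structures on $M$ which induce the given orientation, and assume that $c_1(J)=c_1(J')$.

Then $J$ and $J'$ are homotopic.
\end{lemma}

\begin{proof}
Up to homotopy, $J$ and $J'$ are sections of a bundle over $M$ with fibre $SO(6)/U(3)\cong\mathbb{CP}^3$. We have $\pi_2(\mathbb{CP}^3)=\mathbb Z$, and $\pi_i(\mathbb{CP}^3)=0$ for all other $i\le 6$. The only obstruction to a homotopy is therefore a class $d\in H^2(M,\mathbb Z)$, and it satisfies $2d=\pm(c_1(J)-c_1(J'))$. By assumption, $d=0$.
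\end{proof}

\section{Fixing the topological invariants}\label{s_top}

In this section we construct the varieties $X_r$ and prove that their topological invariants do not depend on $r$.

Let $T_r\to S_r$ be the blow-up of a point outside $F_0\cup F_\infty$, and let $e$ be the exceptional curve. We begin with the lattice of $T_r$.

\begin{lemma}\label{l_lattice}
There is an isometry $\varphi\colon H^2(T_3,\mathbb Z)\to H^2(T_r,\mathbb Z)$ which maps $K_{T_3}$ to $K_{T_r}$.
\end{lemma}

\begin{proof}
Let $K$ be the class of $K_{T_r}$. Since $p_g(T_r)=0$ and $b_2(T_r)=11$, the unimodular lattice $H^2(T_r,\mathbb Z)$ has signature $(1,10)$. Since $K^2=-1$, there is an orthogonal decomposition
$$H^2(T_r,\mathbb Z)=\mathbb ZK\oplus K^\perp,$$
and $K^\perp$ is unimodular of signature $(1,9)$. By Wu's formula, $x^2\equiv K\cdot x \pmod 2$ for every class $x$. Thus $K^\perp$ is even.

An indefinite even unimodular lattice is determined by its signature \cite[Chapter V]{Serre73}. Hence $K^\perp$ does not depend on $r$, up to isometry, and the lemma follows.
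\end{proof}

\begin{remark}
The blow-up cannot be omitted. The class $F/2r=F_\infty-\frac{r-1}2F_0$ is integral, so that $K_{S_r}$ is a non-zero class divisible by $r-2$ in $H^2(S_r,\mathbb Z)$.
\end{remark}

Now fix $n\ge 3$ and $1\le\kappa\le n-1$. Let $V$ be a product of $\kappa-1$ curves of genus two and $n-\kappa-1$ elliptic curves. Then $\dim V=n-2\ge 1$, the linear system $|K_V|$ is base point free and $\kappa(V)=\kappa-1$. We define
$$X_r=T_r\times V.$$
This is a smooth projective variety of dimension $n$ and Kodaira dimension $\kappa$.

\begin{proposition}\label{p_topology}
There is a diffeomorphism $\Phi\colon X_r\to X_3$ under which the two almost complex structures are homotopic, and such that $\Phi^*$ is an isomorphism of integral Hodge structures.
\end{proposition}

\begin{proof}
By Lemma \ref{l_lattice} and Theorem \ref{t_wall}, there is an $h$-cobordism whose associated homotopy equivalence $h\colon T_r\to T_3$ preserves the orientation and $c_1$. Write $V=C\times V'$, where $C$ is one of the factors. By Lemma \ref{l_scobordism}, there is a diffeomorphism
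$$\phi\colon T_r\times C\longrightarrow T_3\times C$$
homotopic to $h\times\operatorname{id}$. It also preserves the orientation and $c_1$. The cohomology of $T_r\times C$ is torsion free. Thus Lemma \ref{l_almost} shows that the two almost complex structures are homotopic under $\phi$. The same then holds for $\Phi=\phi\times\operatorname{id}_{V'}$.

The surfaces $T_r$ and $T_3$ have no odd cohomology, and all their classes of degree $2p$ are of type $(p,p)$. Hence $h^*$ is an isomorphism of Hodge structures. By the K\"unneth formula, so is $\Phi^*=h^*\otimes\operatorname{id}$.
\end{proof}

\section{Failure of effective finite generation}\label{s_fg}

We first describe the canonical ring of $T_r$. Consider the monoid
$$\Gamma_r=\{(i,m)\in\mathbb Z_{\ge 0}^2\mid 2i\le m\le ri\},$$
graded by $m$. Every non-zero element of $\Gamma_r$ satisfies $i\ge 1$ and $m\ge 1$.

\begin{lemma}\label{l_ring}
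There is an isomorphism of graded algebras $R(T_r,K_{T_r})\cong\mathbb C[\Gamma_r]$. If $r$ does not divide $m$, then $F_0$ is contained in the base locus of $|mK_{T_r}|$.
\end{lemma}

\begin{proof}
It is enough to prove both claims on $S_r$. By \eqref{e_canonical}, the sections of $mK_{S_r}$ are the rational functions $g$ such that
$$\operatorname{div}(g)+mF_\infty-mF_0\ge 0.$$
Such a function is regular on the general fibre of $f$, and so it comes from $\mathbb P^1$. As its poles lie over $\infty$, it is a polynomial in $z$. We have $\operatorname{div}(z)=rF_0-2F_\infty$. Therefore a basis of the space of sections is given by the monomials $z^i$ with $2i\le m\le ri$. This proves the first claim.

The section $z^i$ vanishes to order $ri-m$ along $F_0$. This order is positive when $r$ does not divide $m$.
\end{proof}

\begin{proposition}\label{p_generators}
Let $q$ be a positive integer. Then
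\begin{enumerate}
\item $\mu(R(T_r,K_{T_r}))=r-1$;
\item $\mu(R(T_r,qK_{T_r}))\ge\sqrt{r/2-1}-2$;
\item if $R(T_r,qK_{T_r})$ is generated in degree $m$, then $qm\ge r$.
\end{enumerate}
\end{proposition}

\begin{proof}
The elements $(1,2),\dots,(1,r)$ of $\Gamma_r$ are indecomposable, since their first coordinate is $1$. They generate $\Gamma_r$, because every integer between $2i$ and $ri$ is a sum of $i$ integers between $2$ and $r$. Thus (1) follows from Lemma \ref{l_ring}.

The ring $R(T_r,qK_{T_r})$ is the algebra of the monoid
$$\Gamma_{r,q}=\{(i,k)\in\mathbb Z_{\ge 0}^2\mid 2i\le qk\le ri\},$$
graded by $k$. Both coordinates of a non-zero element are positive. Hence every element with $i=1$ or $k=1$ is indecomposable.

The elements with $i=1$ correspond to the integers $k\in[2/q,r/q]$. As $\lceil 2/q\rceil\le 2$, there are at least $r/q-2$ of them. The elements with $k=1$ correspond to the integers $i\in[q/r,q/2]$, and there are at least $q(1/2-1/r)-1$ of them. Since
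$$\frac rq\cdot q\left(\frac12-\frac1r\right)=\frac r2-1,$$
one of the two factors on the left is at least $\sqrt{r/2-1}$. This proves (2).

The additive function $ri-qk$ is non-negative on $\Gamma_{r,q}$ and vanishes at the element $(q,r)$. It therefore vanishes at some indecomposable element $(i,k)$. If the ring is generated in degree $m$, then $k\le m$, and so $qm\ge qk=ri\ge r$. This proves (3).
\end{proof}

\begin{remark}
Proposition \ref{p_generators} shows that the surface statement \cite[Proposition 4.1]{CZ12}, in the version of March 2012, needs a further hypothesis such as bigness. With $B=0$, that statement gives an integer $q$ such that $R(T_r,qK_{T_r})$ is generated in degree $4$ for all $r$. This fails for $r>4q$. The reason is that the denominators of the discriminant in the canonical bundle formula are not bounded in the presence of multiple fibres.
\end{remark}

The same phenomenon occurs for log smooth pairs on rational surfaces.

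\begin{example}
Let $r\ge 3$ and let $H_r$ be a Halphen surface of index $r$. Thus $H_r$ is a rational surface with a relatively minimal elliptic fibration which has exactly one multiple fibre $rG$, and $K_{H_r}\sim -G$. We may assume that $G$ is smooth. Let $Y_r$ be obtained by blowing up one point on a smooth fibre and one point outside it, with exceptional curves $e_1$ and $e_2$. Let $C$ be the strict transform of this fibre and let $B=\frac12C$. Then $(Y_r,B)$ is log smooth and Kawamata log terminal. Writing $K=K_{Y_r}$ and omitting pull-backs, we have
$$K\sim -G+e_1+e_2\qquad\text{and}\qquad C\sim rG-e_1.$$

The classes $C$ and $K+C$ are orthogonal, and both have square $-1$. As in Lemma \ref{l_lattice}, their orthogonal complement is even and unimodular of signature $(1,9)$. Hence the triple $(H^2(Y_r,\mathbb Z),K,C)$ is independent of $r$, up to isometry. The diffeomorphism types of $Y_r$ and of $C$ are independent of $r$ as well.

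On the other hand, $2(K+B)\sim (r-2)G+e_1+2e_2$, so that
$$R(Y_r,2(K+B))\cong R(H_r,(r-2)G).$$
Arguing as in Lemma \ref{l_ring}, we see that this is the algebra of the monoid
$$\{(i,k)\in\mathbb Z_{\ge 0}^2\mid ri\le (r-2)k\},$$
graded by $k$. Every non-zero element satisfies $k-i\ge 1$. Thus the elements $(k-1,k)$ with $1\le k\le r/2$ are indecomposable, and the ring needs a generator in each of the degrees $1,\dots,\lfloor r/2\rfloor$.
\end{example}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t_main}]
Let $X_r=T_r\times V$ be as in section \ref{s_top}. Then (1) is Proposition \ref{p_topology}. If $1\le m\le r$, then Lemma \ref{l_ring} gives
$$P_m(X_r)=P_m(T_r)P_m(V)=\lfloor m/2\rfloor P_m(V),$$
which proves (2).

By Lemma \ref{l_product}, any set of generators of $R(X_r,qK_{X_r})$ maps to a set of generators of $R(T_r,qK_{T_r})$, and degrees are preserved. Thus (3) and (4) follow from Proposition \ref{p_generators}.

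Since $K_{S_r}$ and $K_V$ are semi-ample, the stable base locus of $K_{X_r}$ is $e\times V$. If $r$ does not divide $m$, then Lemma \ref{l_ring} shows that the base locus of $|mK_{X_r}|$ also contains $F_0\times V$. This proves (5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_main}]
By Theorem \ref{t_main}, there is no bound if $(n,\kappa)$ is $(3,1)$ or $(3,2)$. The remaining cases follow from known results, as we now explain.

If $\kappa=0$, then $R(X,K_X)$ is a polynomial ring in one variable. The degree of this variable is the order of the canonical class of a minimal model of $X$. It is at most $12$ if $n\le 2$, and it is bounded by an absolute constant if $n=3$, by \cite{Kawamata86}.

If $\kappa=n$, then the volume of $X$ is bounded by its Betti numbers. This is clear for curves, it follows from Noether's formula for surfaces, and it is proved in \cite{CT18} for threefolds. Thus Lemma \ref{l_volume} applies.

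Finally, assume that $n=2$ and $\kappa=1$. The plurigenera of a complex surface are diffeomorphism invariants \cite{FM97}, so it is enough to bound the generators in terms of the sequence $(P_m(X))_{m\ge 1}$. By the canonical bundle formula, there is a smooth curve $Z$ of genus $g$ and a $\mathbb Q$-divisor $D$ on $Z$ of positive degree such that
$$R(X,K_X)\cong\bigoplus_{m\ge 0} H^0(Z,\mathcal O_Z(\lfloor mD\rfloor)).$$
The plurigenera determine $\deg D=\lim P_m(X)/m$. For $m\gg 0$, Riemann--Roch gives
$$m\deg D-P_m(X)=g-1+\deg\{mD\}.$$
The right hand side is periodic in $m$, and it attains its minimum $g-1$ exactly when $mD$ is integral. Hence the plurigenera determine $g$, the least positive integer $\ell$ such that $\ell D$ is integral, and $\deg\lfloor mD\rfloor$ for every $m$.

Let $a=(2g+1)\ell$, so that $aD$ is integral of degree at least $2g+1$. By \cite[Theorem 6]{Mumford70}, the multiplication map
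$$H^0(Z,\mathcal O_Z(aD))\otimes H^0(Z,\mathcal O_Z(\lfloor mD\rfloor))\longrightarrow H^0(Z,\mathcal O_Z(\lfloor (m+a)D\rfloor))$$
is surjective whenever $\deg\lfloor mD\rfloor\ge 2g$. Therefore $R(X,K_X)$ is generated in some degree $N$ which is determined by the plurigenera. It then needs at most $\sum_{m=1}^N P_m(X)$ generators.
\end{proof}

\end{document}
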